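# SOLITON RESOLUTION FOR MEAN FIELD TYPE CONTROL BY CLUSTERING ON HILBERT SPACE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the long time behavior of mean field type control on $\mathbb R^n$ with quadratic control cost, Brownian noise, and a bounded pair interaction decaying like any negative power. We assume no convexity, monotonicity, smallness or confinement. Every trajectory that is optimal on an infinite horizon has a limiting distribution of velocities. Outside a set of times of density zero, it is a sum of travelling ground states and a dispersing remainder. The limiting distributions are characterized, up to the case of equality, by an explicit binding inequality. The value function is approximated at an algebraic rate by that of a branched transport problem, and a bound state rules out classical solutions of the Bellman equation on long horizons. The main tool is a contraction of the Hilbert space of random variables that turns concentrations of mass into atoms.

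## 1 INTRODUCTION

Classical solutions of the Bellman and Master equations are well understood when the costs are convex or the horizon is short; see the books of R. Carmona and F. Delarue [12] and of P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions [8]. A. Bensoussan, P. J. Graber and S. C. P. Yam [4] construct them on $\mathbb R^n$ by lifting the problem to a Hilbert space. They require the weight $\lambda$ of the control cost to exceed a threshold depending on the horizon $T$. We ask what happens beyond this threshold, as $T\to\infty$.

The known long time results keep the population together. P. Cardaliaguet and A. Porretta [10] treat monotone games on the torus. P. Cardaliaguet and M. Masoero [9] treat nonconvex potential games there, and E. Bayraktar and A. Zitridis [3] treat first order equations. J. Backhoff, G. Conforti, I. Gentil and C. Léonard [2] work on $\mathbb R^n$ with a convex interaction. If the interaction decays at infinity, the population may instead bind, disperse, or break into pieces. Stationary bound states were constructed by A. Cesaroni and M. Cirant [13] and by C. Bernardini and A. Cesaroni [5]. D. Ullmo, I. Swiecicki and T. Gobron [27] argued, by analogy with the nonlinear Schrödinger equation, that such solitons govern the dynamics.

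We prove this for optimal trajectories of the model of [4] with scalar noise and a decaying pair interaction of any sign and size, in every dimension.

- Every infinite horizon optimal trajectory resolves into solitons and radiation (Theorem 5.2).
- Its velocity distribution satisfies a binding inequality. Every distribution satisfying the inequality strictly is attained from every initial measure of finite Fisher information (Theorem 5.3).
- Up to $O(T^{1-q})$, with $q>0$ explicit, the value function is that of a deterministic problem whose running cost sees only the atoms of the measure (Theorem 4.3).
- If a bound state exists, there is no classical solution for large $T$. In dimension one an arbitrarily weak attraction suffices (Theorem 6.1).

The difficulty is that the number of clusters is unbounded and that they can exchange mass at any time. We never track them. Instead we apply to the lifted trajectory the proximal map of $X\mapsto\frac12\mathbb E|X-X'|$, where $X'$ is an independent copy of $X$. This map collapses all sufficiently heavy clusters at once. Since it is a contraction of the Hilbert space, it does not increase kinetic energy.

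The closest earlier result is due to L.-C. Tsai [26], who studies moments of the one-dimensional stochastic heat equation. For the delta interaction on the line he obtains our effective action, with atomic energy $-\theta^3/24$, and finds its minimizers in a basic case. A. Monteil and P. Pegon [22] prove the static convergence of local energies to atomic ones, and an action of the same form appears in [14]. Theorem 5.3 is a mean field counterpart of the theorem of E. Maderna and A. Venturelli [21] on hyperbolic motions. The proximal map is known in statistics as sum-of-norms clustering [18, 17], and Lemma 2.4(iii) is a version of the recovery condition of [23]. Convex functions of $x/t$ are standard in $N$-body scattering [16, 15]. Our monotonicity in convex order is modelled on [11], and the compactness of ground states follows [19].

We do not remove the exceptional set of times, decide the case of equality in the binding inequality, or treat non-minimizing equilibria. The exponent $q$ is not meant to be sharp.

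Section 2 introduces the energies and the clustering map. Section 3 states the control problem, and Section 4 studies its value function. Section 5 contains the soliton resolution. Section 6 returns to the Bellman and Master equations. The proofs for Sections 3 to 6 are in the Appendices.

## 2 FORMALISM

### 2.1 WASSERSTEIN SPACE AND HILBERT SPACE

Let $(\mathcal P_2,W_2)$ be the Wasserstein space over $\mathbb R^n$, and $M_2(m)=\int|x|^2dm$. We write $a_\#m$ for the image of $m$ under $x\mapsto ax$, and $|\rho|$ for the mass of a measure $\rho$. The centered Gaussian law with covariance $s\,\mathrm{Id}$ is $\gamma_s$, and $\gamma=\gamma_1$. The letter $N$ denotes a variable of law $\gamma$, independent of everything introduced before it.

Let $\mathcal H=L^2(\Omega;\mathbb R^n)$; we enlarge $\Omega$ when needed. A *curve* is an absolutely continuous path in $\mathcal P_2$ with square integrable metric speed $|m'|$. Every curve has a *lift* $X\in H^1(a,b;\mathcal H)$, with $\mathcal L_{X_t}=m_t$ and $\|\dot X_t\|=|m'|(t)$ [20]. Conversely, the laws of any $X\in H^1(a,b;\mathcal H)$ form a curve with $|m'|\le\|\dot X\|$. A functional of measures is applied to a random variable through its law.

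### 2.2 FUNCTIONALS

Throughout, $K:\mathbb R^n\to\mathbb R$ is continuous and even, and
$$|K(x)|\le K_0(1+|x|)^{-\alpha}\qquad\text{for some }0<\alpha<1 .\tag{2.1}$$
We set $q=\alpha/13$. Constants $C$ depend on $n,K_0,\alpha$, and on the parameter $L\ge1$ when one is present. Note that $|K|*\gamma_{R^2}\le CR^{-\alpha}$. For finite measures $\rho$ define
$$F(\rho)=\frac12\iint K(x-y)\,d\rho(x)d\rho(y),\qquad I(\rho)=4\int|\nabla\sqrt\rho|^2dx,\qquad \mathcal E=\frac18I+F,$$
with $I(\rho)=\infty$ unless $\sqrt\rho\in H^1$. The functional $F$ is narrowly continuous. The Fisher information $I$ is convex, homogeneous of degree one, narrowly lower semicontinuous, and decreases under convolution. The ground state energy and the *atomic energy* are
$$e(\theta)=\inf\{\mathcal E(\rho):|\rho|=\theta\}\quad(0\le\theta\le1),\qquad \bar{\mathcal E}(m)=\sum_{x}e(m\{x\}).$$

**Lemma 2.1.** *The function $e$ is concave, nonincreasing, subadditive and $K_0$-Lipschitz. Moreover $-\frac12K_0\theta^2\le e(\theta)\le0$, and $e(s\theta)\ge s^2e(\theta)$ for $0\le s\le1$.*

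*Proof.* We have $e(\theta)=\theta\ell(\theta)$, where $\ell(\theta)=\inf\{\frac18I(\mu)+\theta F(\mu):|\mu|=1\}$. The function $\ell$ is concave and $K_0/2$-Lipschitz. Testing with $\gamma_{R^2}$, $R\to\infty$, gives $\ell\le0=\ell(0)$. Hence $\ell$ is nonincreasing and $\ell(s\theta)\ge s\ell(\theta)$. All the claims follow. ∎

In particular $-K_0/2\le\bar{\mathcal E}\le0$. If $X$ is constant on each of the disjoint events $G_j$, then
$$\bar{\mathcal E}(X)\le\sum_je(\mathbb P(G_j)).\tag{2.2}$$
Consequently $\bar{\mathcal E}(f(X))\le\bar{\mathcal E}(X)$ for every Borel map $f$.

### 2.3 LOCALIZATION AND GROUND STATES

Let $B_1,B_2,\dots$ be disjoint open sets and $r\ge1$. Put
$$u_j=\min\{1,r^{-1}\operatorname{dist}(\cdot,B_j^c)\},\qquad \chi_j=\sin\tfrac\pi2u_j,\qquad\chi_0=\cos\big(\tfrac\pi2\textstyle\sum_{j\ge1} u_j\big).$$
The *layer* is the union of the sets $\{x\in B_j:\operatorname{dist}(x,B_j^c)\le r\}$.

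**Lemma 2.2.** *Let $|\rho|\le1$ and $I(\rho)<\infty$, and let $\beta$ be the $\rho$-measure of the layer. Then*
$$\Big|\mathcal E(\rho)-\sum_{j\ge0}\mathcal E(\chi_j^2\rho)\Big|\le C(r^{-\alpha}+\beta).\tag{2.3}$$
*For every $R\ge1$ there is a grid of open cubes $B_j$ of side $R$ such that, with $r=\sqrt R$,*
$$\sum_{j\ge1}e(\rho(B_j))\le\sum_{j\ge1}\mathcal E(\chi_j^2\rho)\le\mathcal E(\rho)+CR^{-\alpha/2}.\tag{2.4}$$

*Proof.* Since $\sum\chi_j^2=1$, we have
$$\sum\|\nabla(\chi_j\sqrt\rho)\|_2^2=\|\nabla\sqrt\rho\|_2^2+\int\sum|\nabla\chi_j|^2d\rho,$$
and the last term is at most $Cr^{-2}$. In $F(\rho)-\sum F(\chi_j^2\rho)$ the pair $(x,y)$ has weight $1-\sum\chi_j^2(x)\chi_j^2(y)\in[0,1]$. This weight vanishes unless $|x-y|>r$ or one of the points is in the layer. This proves (2.3).

Averaging over translates gives a grid with $\beta\le2n/\sqrt R$. Then $|\chi_0^2\rho|\le\beta$, so $\mathcal E(\chi_0^2\rho)\ge-K_0\beta$. The first inequality in (2.4) holds because $e$ is nonincreasing. ∎

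A *ground state* of mass $\theta>0$ is a function $0\le Q\in H^1$ with $\|Q\|_2^2=\theta$ and $\mathcal E(Q^2)=e(\theta)$. It is *centered* if $y\mapsto\int_{|x-y|<1}Q^2dx$ is maximal at $0$. Let $\mathcal G(\theta)$ consist of the centered ground states of mass $\theta$, together with the zero function if $e(\theta)=0$.

**Lemma 2.3.** *Let $0<\theta\le1$.*

*(i) For each $R\ge1$ there is $\mu\in\mathcal P_2$ with $M_2(\mu)\le nR^2$, $I(\mu)\le C$ and $\mathcal E(\theta\mu)\le e(\theta)+CR^{-\alpha/2}$.*

*(ii) Let $\phi_k\ge0$, $\|\phi_k\|_2^2\to\theta$ and $\mathcal E(\phi_k^2)\to e(\theta)$. Along a subsequence, either $e(\theta)=0$ and $\|\nabla\phi_k\|_2\to0$, or translates of $\phi_k$ converge in $H^1$ to a centered ground state.*

*Proof.* (i) Apply (2.4) to an almost minimizer. We obtain pieces $\rho_j$, each in a cube of side $R$, with $\sum|\rho_j|\le\theta$ and $\sum\mathcal E(\rho_j)\le w:=e(\theta)+CR^{-\alpha/2}$. If $w\ge0$, take $\mu=\gamma_{R^2}$. Otherwise some nonzero piece has $\mathcal E(\rho_j)/|\rho_j|\le w/\theta<0$. Let $\mu$ be $\rho_j/|\rho_j|$, translated to the origin. Then $F(\mu)<0$ and $I(\mu)\le4K_0$, and $\mathcal E(\theta\mu)/\theta\le\mathcal E(\rho_j)/|\rho_j|$.

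(ii) The sequence is bounded in $H^1$, and $\limsup F(\phi_k^2)\le0$. If $F(\phi_k^2)\to0$ along a subsequence, the first alternative holds. Otherwise, by (2.1), some ball of fixed radius carries a fixed positive mass. After translation and extraction, $\phi_k\rightharpoonup Q\ne0$, with $\|Q\|_2^2=s\theta$. Since $\phi_k-Q\to0$ in $L^2_{loc}$ and $K$ vanishes at infinity,
$$\mathcal E(\phi_k^2)=\mathcal E(Q^2)+\mathcal E((\phi_k-Q)^2)+o(1).$$
If $s<1$, then $\mathcal E(Q^2)>s^2\mathcal E(Q^2/s)\ge s^2e(\theta)$, because $I(Q^2)>0$. Lemma 2.1 then gives $e(\theta)>(s^2+(1-s)^2)e(\theta)\ge e(\theta)$, a contradiction. So $s=1$. Hence $\phi_k\to Q$ in $L^2$, $Q$ is a ground state, and the gradient norms converge. ∎

### 2.4 THE CLUSTERING MAP

For $\sigma>0$ and $X\in\mathcal H$, let $P_\sigma X$ be the minimizer over $Y\in\mathcal H$ of
$$\frac12\|Y-X\|^2+\sigma\Psi(Y),\qquad\Psi(Y)=\frac12\iint|Y(\omega)-Y(\omega')|\,d\mathbb P(\omega)d\mathbb P(\omega').$$

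**Lemma 2.4.** *(i) $P_\sigma$ is $1$-Lipschitz on $\mathcal H$.*

*(ii) $\|P_\sigma X-X\|\le\sigma$.*

*(iii) If $|X(\omega)-X(\omega')|\le\sigma\mathbb P(G)$ for a.e. $\omega,\omega'\in G$, then $P_\sigma X$ is a.s. constant on $G$.*

*(iv) $\bar{\mathcal E}(P_\sigma X)\le\mathcal E(X)+C\sigma^{-\alpha/4}$ for $\sigma\ge1$.*

*Proof.* Parts (i) and (ii) hold because $\Psi$ is convex and $1$-Lipschitz.

For (iii), let $Y=P_\sigma X$. Let $Y^*$ equal $Y$ off $G$, and equal the mean of $Y$ over $G$ on $G$. Put $Z=Y-Y^*$ and $\Delta=\frac12\iint_{G\times G}|Z(\omega)-Z(\omega')|$. Jensen's inequality gives $\Psi(Y^*)\le\Psi(Y)-\Delta$. Since $Z$ has mean zero on $G$,
$$\langle Z,X\rangle=\frac1{2\mathbb P(G)}\iint_{G\times G}(Z(\omega)-Z(\omega'))\cdot(X(\omega)-X(\omega'))\le\sigma\Delta .$$
Also $\frac12\|Y^*-X\|^2-\frac12\|Y-X\|^2=\langle Z,X\rangle-\frac12\|Z\|^2$. Thus passing from $Y$ to $Y^*$ lowers the objective by at least $\frac12\|Z\|^2$, and $Z=0$.

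For (iv), assume $I(X)<\infty$ and use (2.4) with $R=\sqrt\sigma$. By (iii), $P_\sigma X$ is constant on $\{X\in B_j\}$ whenever this event has probability at least $\sqrt{n/\sigma}$. The other cubes contribute at least $-\frac12K_0\sqrt{n/\sigma}$ to the left side of (2.4). Now apply (2.2). ∎

## 3 CONTROL PROBLEM

### 3.1 STATEMENT

The state solves $dX=v\,dt+dw$, and the running cost is $\frac12|v|^2+F(\mathcal L_X)$. A weight $\lambda$ on the control and a scalar noise intensity $\eta>0$ reduce to this case on replacing $K$ by $K(\eta\,\cdot)/(\lambda\eta^2)$.

A pair $(m,v)$ is *admissible* if $m$ is a narrowly continuous flow of probability measures, $m_0\in\mathcal P_2$, and
$$\partial_tm=\tfrac12\Delta m-\operatorname{div}(vm),\qquad\int_0^T\|v_t\|^2dt<\infty,\qquad \|v_t\|^2:=\int|v_t|^2dm_t .$$
Each such pair is realized by a weak solution of the state equation [25]. Conversely, conditioning a control on the state gives an admissible pair of no greater cost. Set
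$$J_{a,b}(m,v)=\int_a^b\Big(\frac12\|v_t\|^2+F(m_t)\Big)dt,\qquad V_T(\mu)=\inf_{m_0=\mu}\{J_{0,T}(m,v)+F_T(m_T)\}.$$

**Definition 3.1.** A *ray* is an admissible pair on $[0,\infty)$ that, for every $T$, minimizes $J_{0,T}$ among admissible pairs with the same $m_0$ and $m_T$.

This is a weak notion of optimality. For instance, every overtaking optimal control gives a ray.

### 3.2 THE ACTION

Let $H(m)=\int m\log m$, and recall that $H(m)\ge-C\log(2+M_2(m))$. For a curve put
$$A_{a,b}(m)=\int_a^b\Big(\frac12|m'|^2+\mathcal E(m_t)\Big)dt.$$
Let $c_T(\mu,\mu')$ be the infimum of $A_{0,T}$ over curves from $\mu$ to $\mu'$. A curve is *minimizing* on $[a,b]$ if $A_{a,b}(m)=c_{b-a}(m_a,m_b)<\infty$. The next lemma is classical; see for instance [6].

**Lemma 3.2.** *(i) For an admissible pair, $H(m_a)\le\int_0^a\|v_t\|^2dt+C_a$ for $a>0$. Whenever $H(m_a)<\infty$,*
$$J_{a,b}(m,v)\ge A_{a,b}(m)+\tfrac12\big(H(m_b)-H(m_a)\big).\tag{3.1}$$
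*(ii) Every curve of finite action has finite entropy at its endpoints, and is part of an admissible pair giving equality in (3.1).*

Admissible pairs can be concatenated. So the flow of a ray is minimizing on every $[a,b]\subset(0,\infty)$. Conversely, a curve that is minimizing on every $[0,T]$ is the flow of a ray.

**Lemma 3.3.** *(i) Along a minimizing curve, $\frac12|m'|^2-\mathcal E(m_t)$ is a.e. equal to a constant $h$, called its energy.*

*(ii) If $m$ is minimizing on $[-1,T+1]$ with $T\ge1$, then*
$$A_{0,T}(m)\le c_T(m_0*\gamma,m_T*\gamma)+C,\qquad\int_0^TI(m_t)dt\le CT,\qquad\int_0^T|m'|^2dt\le(2h+C)T .$$
*(iii) Let $m$ be any curve on $[0,T]$, $T\ge1$, with $I(m_0),I(m_T)\le L$. For $0<\epsilon\le1/8$,*
$$c_T(m_0,m_T)\le\frac1{2(1-2\epsilon)}\int_0^T|m'|^2dt+\int_0^T\mathcal E(m_t*\gamma_{\epsilon^2})dt+C\epsilon .$$

Both lemmas are proved in Appendix A.

## 4 PROPERTIES OF THE VALUE FUNCTION

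### 4.1 THE EFFECTIVE PROBLEM

For $Y\in H^1(0,T;\mathcal H)$ define
$$\bar A(Y)=\int_0^T\Big(\frac12\|\dot Y_t\|^2+\bar{\mathcal E}(Y_t)\Big)dt,$$
and let $\bar c_T(\mu,\mu')$ be its infimum under $Y_0\sim\mu$, $Y_T\sim\mu'$. This is a branched transport problem: mass pays for its kinetic energy and is rewarded for travelling together. It is scale invariant, in the sense that $\bar c_T(T_\#\mu,T_\#\mu')=T\bar c_1(\mu,\mu')$. Also
$$-\tfrac12K_0T\le\bar c_T(\mu,\mu')-\frac{W_2^2(\mu,\mu')}{2T}\le0.$$

**Lemma 4.1.** *Let $\int_0^T\|\dot Y\|^2dt\le LT$, $0<\epsilon\le1$ and $\|U\|,\|U'\|\le L\epsilon^2T$. The path*
$$Y_t+\Big(1-\frac t{\epsilon^2T}\Big)_+U+\Big(1-\frac{T-t}{\epsilon^2T}\Big)_+U'$$
*joins $Y_0+U$ to $Y_T+U'$ and differs from $Y$ for a time at most $2\epsilon^2T$. Its kinetic energy and its action $\bar A$ exceed those of $Y$ by at most $C\epsilon T$.*

This follows from the Cauchy–Schwarz inequality and the boundedness of $\bar{\mathcal E}$. In particular, $\bar c_1$ is uniformly continuous on bounded sets.

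### 4.2 COMPARISON WITH THE EFFECTIVE PROBLEM

**Proposition 4.2.** *Let $T\ge1$.*

*(i) Let $m$ be a curve with $\int_0^T|m'|^2\le LT$. Let $\mu,\mu'$ be within distance $LT^{1-2q}$ of $m_0,m_T$ respectively. There is a path $Y$ from $\mu$ to $\mu'$ such that*
$$\bar A(Y)\le A_{0,T}(m)+CT^{1-q},\qquad\int_0^T\|\dot Y\|^2\le CT,\qquad\sup_tW_2(\mathcal L_{Y_t},m_t)\le CT^{1-2q}.$$
*(ii) If $W_2(\mu,\mu')\le LT$, then $c_T(\mu*\gamma,\mu'*\gamma)\le\bar c_T(\mu,\mu')+CT^{1-q}$.*

**Theorem 4.3.** *Let $T\ge2$ and $M_2(\mu)\le LT^2$, and let $F_T$ be $L$-Lipschitz for $W_2$. Put $\bar V_T(\mu)=\inf_{\mu'}\{\bar c_T(\mu,\mu')+F_T(\mu')\}$. Then*
$$|V_T(\mu)-\bar V_T(\mu)|\le CT^{1-q}.$$
*The terminal law of any optimal pair attains the infimum defining $\bar V_T(\mu)$ up to $CT^{1-q}$.*

The proofs are in Appendix B.

## 5 OPTIMAL TRAJECTORIES ON AN INFINITE HORIZON

### 5.1 SOLITON RESOLUTION

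**Definition 5.1.** A measure $\nu\in\mathcal P_2$ is *stable* if, for every Borel set $B$ with $\nu(B)>0$ and barycenter $\bar v_B$,
$$\frac12\int_B|v-\bar v_B|^2d\nu(v)\ \ge\ \sum_{v\in B}e(\nu\{v\})-e(\nu(B)).\tag{5.1}$$
It is *strictly stable* if the inequality is strict whenever its left side is positive.

Thus every part of the population has enough internal kinetic energy to pay for not binding further.

**Theorem 5.2.** *Assume (2.1), and let $m$ be the flow of a ray.*

*(i) As $t\to\infty$, the measures $\nu_t=(1/t)_\#m_t$ converge in $W_2$ to a stable measure $\nu$.*

*(ii) Let $v_1,v_2,\dots$ be the atoms of $\nu$, with masses $\theta_1,\theta_2,\dots$. There is a set $\mathcal T\subset[0,\infty)$ of density zero such that, as $t\to\infty$ outside $\mathcal T$,*
$$\sqrt{m_t}=\sum_{j=1}^{J(t)}Q_j^t(\cdot-x_j(t))+r_t,\qquad Q_j^t\in\mathcal G(\theta_j),\qquad\frac{x_j(t)}t\to v_j,\qquad\|\nabla r_t\|_{L^2}\to0 .$$
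*Here $J(t)$ is finite and tends to the number of atoms, and $r_t$ is bounded in $L^2$.*

Each atom with $e(\theta_j)<0$ therefore carries a genuine ground state of mass $\theta_j$. The remainder disperses: by the Gagliardo–Nirenberg inequality, it tends to zero in $L^p$ for $2<p<2n/(n-2)_+$.

### 5.2 WHICH VELOCITY DISTRIBUTIONS OCCUR

**Theorem 5.3.** *Assume (2.1). Let $\nu$ be strictly stable, and let $\mu\in\mathcal P_2$ with $I(\mu)<\infty$. There is a ray with $m_0=\mu$ and $(1/t)_\#m_t\to\nu$.*

If $\nu$ is stable, then $a_\#\nu$ is strictly stable for every $a>1$. So the two theorems determine the attainable distributions up to an arbitrarily small dilation. Any finite family of sufficiently separated velocities, with arbitrary masses, is attained.

**Remark 5.4.** Inequality (5.1) forces gaps in velocity. For two atoms it reads
$$\frac{\theta_i\theta_j}{2(\theta_i+\theta_j)}|v_i-v_j|^2\ge e(\theta_i)+e(\theta_j)-e(\theta_i+\theta_j).$$
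Next let $B$ consist of $v_j$ and a diffuse mass $\beta>0$ within distance $r$ of it. By Lemma 2.1, $\frac12\beta r^2\ge2\beta|e(\theta_j)|/\theta_j$. So the diffuse part of $\nu$ vanishes on the open ball of radius $2\sqrt{|e(\theta_j)|/\theta_j}$ about $v_j$.

### 5.3 MONOTONICITY IN CONVEX ORDER

Both theorems rest on the next estimate. Put $S(\nu)=\bar c_1(\delta_0,\nu)$. Let $\Phi$ be the set of $\varphi\in C^2(\mathbb R^n)$ with $\varphi(0)=0$, $|\nabla\varphi(0)|\le1$ and $0\le D^2\varphi\le\mathrm{Id}$.

**Proposition 5.5.** *Let $m$ be minimizing on $[-1,T+1]$, with $h\le L$ and $M_2(m_0)\le L$. For $1\le t\le T$ and $\varphi\in\Phi$, we have $M_2(\nu_t)\le C$ and*
$$\Big|\frac1tA_{0,t}(m)-S(\nu_t)\Big|\le Ct^{-q},\tag{5.2}$$
$$\int\varphi\,d\nu_t\le\int\varphi\,d\nu_T+Ct^{-q/2}.\tag{5.3}$$

The proofs for this section are in Appendix C.

## 6 BELLMAN AND MASTER EQUATIONS

The Bellman equation with zero terminal cost is
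$$-\partial_tV-\frac12\int\Delta\frac{dV}{dm}\,dm+\frac12\int\Big|D\frac{dV}{dm}\Big|^2dm=F(m),\qquad V(\cdot,T)=0.\tag{6.1}$$
The Master equation is its functional derivative. Call a solution *classical* if Itô's formula applies to it and $D\frac{dV}{dm}$ is Lipschitz in $(x,m)$, uniformly in time. By verification, the feedback $-D\frac{dV}{dm}$ is then optimal. It produces an optimal trajectory that depends continuously on the initial measure.

Fix a unit vector $z$, and put $\mu_a=\frac12(\delta_{az}+\delta_{-az})$. If $e(1)<0$, Lemma 2.1 gives $b:=2e(1/2)-e(1)>0$. Set $a_*=\sqrt{b/2}$.

**Theorem 6.1.** *Assume (2.1), $e(1)<0$ and $F_T=0$. For all large $T$, one cannot choose an optimal pair starting from $\mu_{Ta}$, for each $a\in[a_*/2,2a_*]$, so that its terminal law is narrowly continuous in $a$. In particular, (6.1) has no classical solution.*

The proof is in Appendix D.

**Remark 6.2.** Let $n=1$, $K\in C_c^\infty$ and $\int K<0$. Then $\mathcal E(\gamma_{R^2})<0$ for large $R$, and the same is true for every positive multiple of $K$. So the theorem applies for every weight $\lambda$. The threshold on $\lambda$ in [4] must therefore tend to infinity with $T$, even for bounded interactions of finite range.

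## A PROOFS FROM SECTION 3

### A.1 PROOF OF LEMMA 3.2

We use the chain rule for the entropy [1, Corollary 2.4.10, §10.1.2, Theorem 10.4.9]. It states that if a curve solves $\partial_tm+\operatorname{div}(um)=0$ and $\int(\|u_t\|^2+I(m_t))dt<\infty$, then $H(m_t)$ is absolutely continuous, with derivative $\int u\cdot\nabla m$.

The Fokker–Planck equation is this continuity equation with $v=u+\frac12\nabla\log m$. Hence
$$\tfrac12\|v\|^2=\tfrac12\|u\|^2+\tfrac18I(m)+\tfrac12\tfrac d{dt}H(m).\tag{A.1}$$
Choosing $u$ with $\|u\|=|m'|$ proves (ii).

For (i), the flow $m^\epsilon=m*\gamma_\epsilon$ is admissible with drift $v^\epsilon=(vm)*\gamma_\epsilon/m^\epsilon$. We have $\|v^\epsilon\|\le\|v\|$ and $I(m^\epsilon)\le n/\epsilon$, so (A.1) applies to it. Letting $\epsilon\to0$ gives (3.1), by lower semicontinuity and $H(m_a^\epsilon)\le H(m_a)$.

Moreover $\frac d{dt}H(m^\epsilon)\le\|v\|^2-\frac14I(m^\epsilon)$. The logarithmic Sobolev inequality gives $H\le\frac t4I-\frac n2\log t+C$. Thus
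$$\tfrac d{dt}\big(tH(m^\epsilon_t)\big)\le t\|v\|^2-\tfrac n2\log t+C.$$
Integrate over $[0,a]$ and let $\epsilon\to0$. ∎

### A.2 PROOF OF LEMMA 3.3

(i) Reparametrize time with derivative $1+\epsilon\psi$, where $\psi$ is bounded with mean zero. The action becomes
$$\int\Big[\frac{|m'|^2}{2(1+\epsilon\psi)}+(1+\epsilon\psi)\mathcal E(m_t)\Big]dt.$$
Its derivative at $\epsilon=0$ vanishes for every such $\psi$.

(ii) Let $X$ be a lift. Follow $X_t+(1+t)N$ on $[-1,0]$, then any curve from $m_0*\gamma$ to $m_T*\gamma$, then $X_t+(T+1-t)N$ on $[T,T+1]$. On the two outer intervals the Fisher information does not increase, so the action there increases by at most $C$. This proves the first inequality. Taking $m_t*\gamma$ as the middle curve gives the second. The third then follows from (i).

(iii) Follow $X_0+tN$ for a time $\epsilon$. Then run through $X+\epsilon N$ in time $T-2\epsilon$. Finally remove the Gaussian in the same way. The first and last stages cost at most $C\epsilon$. In the middle stage, use $\mathcal E\ge-K_0/2$. ∎

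## B PROOFS FROM SECTION 4

### B.1 PROOF OF PROPOSITION 4.2

(i) Let $X$ be a lift of $m$, and put $\sigma=T^{1-2q}$, so that $\sigma^{-\alpha/4}\le T^{-q}$. By Lemma 2.4, the path $P_\sigma X_t$ is no faster than $X_t$, stays within $\sigma$ of it, and satisfies $\bar{\mathcal E}(P_\sigma X_t)\le\mathcal E(m_t)+CT^{-q}$. Correct its endpoints by Lemma 4.1 with $\epsilon=T^{-q}$.

(ii) Take $Y$ from $\mu$ to $\mu'$ with $\bar A(Y)\le\bar c_T(\mu,\mu')+1$. Then $\int\|\dot Y\|^2\le CT$. Set
$$\epsilon=T^{-q},\qquad R=T^{4/13},\qquad\tau\in[R^2/\epsilon,\,2R^2/\epsilon]\ \text{ with }T/\tau\in\mathbb N,\qquad\sigma=2\tau/\epsilon^2 .$$
Then $R^{-\alpha/2}=\epsilon^2$ and $\sigma\le4\epsilon^2T$. Let $\bar Y$ be the piecewise affine interpolation of the values $P_\sigma Y_{i\tau}$. Fix a time step $\Sigma=[i\tau,(i+1)\tau]$, and put $\Lambda=\tau^{-1}\int_\Sigma\|\dot Y\|^2$. By Lemma 2.4(i), $\|\dot{\bar Y}\|^2\le\Lambda$ on $\Sigma$.

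*Step 1: groups that stay together.* Choose $s\in\Sigma$ with $\tau\bar{\mathcal E}(Y_s)\le\int_\Sigma\bar{\mathcal E}(Y_t)dt$. Let $D=\int_\Sigma|\dot Y_t|dt$, so that $\mathbb P(D>\tau/\epsilon)\le\epsilon^2\Lambda$. A *group* is an event $G=\{Y_s=y,\ D\le\tau/\epsilon\}$ of probability $\theta_G\ge\epsilon$. There are at most $1/\epsilon$ groups, and Lemma 2.1 gives
$$\sum_Ge(\theta_G)\le\bar{\mathcal E}(Y_s)+K_0(\epsilon^2\Lambda+\epsilon).$$
At both ends of $\Sigma$, the values of $Y$ on $G$ have diameter at most $2\tau/\epsilon\le\sigma\theta_G$. By Lemma 2.4(iii), $\bar Y_t$ equals a deterministic point $y_G(t)$ on $G$, for all $t\in\Sigma$.

*Step 2: attaching profiles.* Let $\mu_G$ be given by Lemma 2.3(i) for $\theta_G$ and $R$. Take $\zeta_G\sim\mu_G$ and $\zeta_0\sim\gamma_{R^2}$, independent of $(Y,\bar Y)$. Given points $z_G\in\mathbb R^n$, put $\xi=z_G+\zeta_G$ on $G$, and $\xi=\zeta_0$ outside the groups. The law of $\bar Y_t+\xi$ is
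$$\sum_G\theta_G\,\mu_G(\cdot-y_G(t)-z_G)+\rho_t*\gamma_{R^2},\qquad|\rho_t|\le1 .$$
Since $I$ is subadditive,
$$\mathcal E(\bar Y_t+\xi)\le\sum_G\mathcal E(\theta_G\mu_G)+CR^{-\alpha}+\Gamma_t,$$
where $\Gamma_t$ is the interaction between distinct groups, computed with $|K|$.

If the $z_G$ are sampled independently from $\gamma_{R^2}$, the mean of $\int_\Sigma\Gamma_t\,dt$ is at most $C\tau R^{-\alpha}$, and the mean of $\sum\theta_G|z_G|^2$ is at most $nR^2$. Fix a choice for which both quantities are at most three times these bounds. Then $\|\xi\|\le CR$, and
$$\int_\Sigma\mathcal E(\bar Y_t+\xi)dt\le\int_\Sigma\bar{\mathcal E}(Y_t)dt+C\epsilon\tau(1+\Lambda).$$

*Step 3: joining the steps.* Let $\kappa(t)=\min\{1,\operatorname{dist}(t,\tau\mathbb Z)\}$. With one Gaussian $N$ for all steps, define on $\Sigma$
$$Z_t=\bar Y_t+\kappa(t)\xi+(1-\kappa(t))N .$$
Conditionally on $(Y,\bar Y)$, the last two terms are independent, and one of them has Fisher information at most $C$. Hence $|\mathcal E(Z_t+U)|\le C$ for every $U$ measurable with respect to $(Y,\bar Y)$.

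We have $\kappa<1$ for a time at most $2$ in each step. This adds at most $CR^2(1+\Lambda)\le C\epsilon\tau(1+\Lambda)$ to the action. Summing over the steps gives $A_{0,T}(Z)\le\bar A(Y)+C\epsilon T$.

Finally, apply the correction of Lemma 4.1 to $Z$, with $U=Y_0-P_\sigma Y_0$ and $U'=Y_T-P_\sigma Y_T$. By the bound on $\mathcal E(Z_t+U)$, it costs at most $C\epsilon T$. The resulting path joins $Y_0+N$ to $Y_T+N$. ∎

### B.2 PROOF OF THEOREM 4.3

Take a pair whose total cost is at most $V_T(\mu)+1$. Comparison with the zero control gives
$$\tfrac12\textstyle\int_0^T\|v\|^2\le K_0T+L\big(T\int_0^T\|v\|^2\big)^{1/2}+1.$$
Hence $\int_0^T\|v\|^2\le CT$, $M_2(m_T)\le CT^2$ and $W_2(\mu,m_1)\le C\sqrt T$. Lemma 3.2(i) yields $J_{0,T}\ge A_{1,T}(m)-C\log T$, and so $\int_1^T|m'|^2\le CT$.

Apply Proposition 4.2(i) on $[1,T]$. Since $\bar{\mathcal E}\le0$, we have $\bar c_T\le\bar c_{T-1}$. Therefore
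$$J_{0,T}\ge\bar c_T(\mu,m_T)-CT^{1-q}.\tag{B.1}$$

Conversely, let $\mu'$ attain $\bar V_T(\mu)$ up to $1$. Then $W_2(\mu,\mu')\le CT$, and rescaling time gives $\bar c_{T-1}(\mu,\mu')\le\bar c_T(\mu,\mu')+C$. Use the zero control on $[0,1]$, which leads to $\mu*\gamma$. Then reach $\mu'*\gamma$ by Proposition 4.2(ii) and Lemma 3.2(ii). The entropy terms cost at most $C\log T$, and $F_T(\mu'*\gamma)\le F_T(\mu')+C$. Thus $V_T\le\bar V_T+CT^{1-q}$. Together with (B.1), this proves both assertions. ∎

## C PROOFS FROM SECTION 5

### C.1 PROOF OF PROPOSITION 5.5

The curve is also minimizing on $[-1,t+1]$. It is therefore enough to prove the moment bound and (5.2) for $t=T$, and (5.3) for $t\ge T/2$. The general case of (5.3) follows by summing along $t,2t,4t,\dots,T$.

Lemma 3.3(ii) gives $\int_0^T|m'|^2\le CT$, so $M_2(\nu_T)\le C$. That lemma, Proposition 4.2(ii) and Lemma 4.1 give $A_{0,T}(m)\le TS(\nu_T)+CT^{1-q}$. Proposition 4.2(i) with $\mu=\delta_0$ gives the opposite bound in (5.2). After rescaling, it also provides a path $Y$ on $[0,1]$ with $Y_0=0$, $Y_1\sim\nu_T$, and
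$$\int_0^1\|\dot Y\|^2\le C,\qquad\bar A(Y)\le S(\nu_T)+CT^{-q},\qquad W_2\big(\mathcal L_{Y_s},(1/T)_\#m_{sT}\big)\le CT^{-2q}.\tag{C.1}$$

Put $U_s=Y_s/s$ and $w=\dot Y-U=s\dot U$. Hardy's inequality gives $\int_0^1\|U\|^2\le C$. Let $a=t/T\in[1/2,1]$, and set
$$\chi(s)=\min\{(1/a-1)s,\,1-s\},\qquad\Xi_s=\chi(s)\nabla\varphi(U_s).$$
Then $\Xi_0=\Xi_1=0$ and $\dot\Xi=\chi'\nabla\varphi(U)+s^{-1}\chi D^2\varphi(U)w$. Since $|\chi'|\le1$ and $\chi\le s$, we get $\int\|\dot\Xi\|^2\le C$.

For every real $\epsilon$, the variable $Y_s+\epsilon\Xi_s$ is a function of $Y_s$. So this variation does not increase $\bar{\mathcal E}$, and (C.1) gives
$$-CT^{-q}\le\epsilon\int_0^1\langle\dot Y,\dot\Xi\rangle ds+C\epsilon^2 .$$
Taking $\epsilon=-T^{-q/2}$, we obtain $\int_0^1\langle\dot Y,\dot\Xi\rangle\le CT^{-q/2}$.

Now let $g(s)=s\,\mathbb E\varphi(U_s)$ and $p(s)=\mathbb E[\varphi(U_s)-\nabla\varphi(U_s)\cdot U_s]$. We have
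$$g'=p+\langle\nabla\varphi(U),\dot Y\rangle,\qquad p'=-s^{-1}\langle U,D^2\varphi(U)w\rangle.$$
Therefore
$$\langle\dot Y,\dot\Xi\rangle=\chi'g'-(\chi p)'+\frac\chi s\langle w,D^2\varphi(U)w\rangle\ge\chi'g'-(\chi p)' .$$
Both $g$ and $\chi p$ tend to zero at $s=0$, because $s\|U_s\|^2\le\int_0^s\|\dot Y\|^2$. Integrating, we find
$$\mathbb E\varphi(U_a)-\mathbb E\varphi(Y_1)=\int_0^1\chi'g'\,ds\le CT^{-q/2}.$$
The last bound in (C.1) turns this into (5.3). ∎

### C.2 PROOF OF THEOREM 5.2

Shifting time does not affect the conclusions. So we may assume that $m$ is minimizing on $[-1,T+1]$ for every $T$.

*Step 1: convergence of $\nu_t$.* For $\varphi\in\Phi$, the function $t\mapsto\int\varphi\,d\nu_t$ is bounded, so it converges by (5.3). The linear span of $\Phi$ and the constants contains $C_c^\infty$. Since the second moments are bounded, $\nu_t$ converges narrowly to some $\nu\in\mathcal P_2$.

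The functions $\varphi_R(x)=R\sqrt{R^2+|x|^2}-R^2$ belong to $\Phi$, grow linearly, and increase to $|x|^2/2$. Use them in (5.3), and let $T\to\infty$ and then $R\to\infty$. This gives $M_2(\nu_t)\le M_2(\nu)+Ct^{-q/2}$. Hence $\nu_t\to\nu$ in $W_2$.

*Step 2: splitting the energy.* By a diagonal argument, choose finite $J_0(t)$ tending to the number of atoms, and $r(t)\to\infty$ with $r(t)=o(t)$, with two properties. The balls $B_j=B(tv_j,2r)$, $j\le J_0$, are disjoint, and
$$\sum_{j\le J_0}\big|m_t(B(tv_j,ir))-\theta_j\big|\to0\qquad(i=1,2).$$
When $I(m_t)<\infty$, apply (2.3) to these balls, and write $\rho_j=\chi_j^2m_t$. The mass of the layer tends to zero.

The measure $(1/t)_\#\rho_0$ converges narrowly to the diffuse part $\nu_c$ of $\nu$. Since $\nu_c\otimes\nu_c$ does not charge the diagonal, (2.1) gives $F(\rho_0)\to0$. Using the Lipschitz continuity of $e$, we obtain
$$\mathcal E(m_t)-\bar{\mathcal E}(\nu)=\frac18I(\rho_0)+\sum_{j=1}^{J_0}\big[\mathcal E(\rho_j)-e(|\rho_j|)\big]+o(1).\tag{C.2}$$
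Apart from the error, all terms on the right are nonnegative. So $\liminf\mathcal E(m_t)\ge\bar{\mathcal E}(\nu)$.

*Step 3: saturation.* We have $T^{-1}\int_0^T|m'|^2\ge T^{-2}W_2^2(m_0,m_T)\to M_2(\nu)$. On the other hand, (5.2) gives $T^{-1}A_{0,T}(m)\to S(\nu)$. The path $s\mapsto s\xi$ with $\xi\sim\nu$ shows that $S(\nu)\le\frac12M_2(\nu)+\bar{\mathcal E}(\nu)$. Together with Step 2, this forces
$$S(\nu)=\frac12M_2(\nu)+\bar{\mathcal E}(\nu),\qquad\frac1T\int_0^T|\mathcal E(m_t)-\bar{\mathcal E}(\nu)|\,dt\to0 .\tag{C.3}$$
In particular, $\mathcal E(m_t)\to\bar{\mathcal E}(\nu)$ outside a set $\mathcal T$ of density zero.

*Step 4: stability.* Given $B$, let $Y=\bar v_B$ on $\{\xi\in B\}$ and $Y=\xi$ elsewhere. For $0<a<1$, consider the path that is affine on $[0,a]$ and on $[a,1]$, with values $0,aY,\xi$ at times $0,a,1$. At each time it is a function of $\xi$, so its action is at most
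$$\frac12\|\xi\|^2+\frac a{2(1-a)}\|Y-\xi\|^2+a\bar{\mathcal E}(Y)+(1-a)\bar{\mathcal E}(\nu).$$
Compare with (C.3), divide by $a$, and let $a\to0$. We get $\frac12\|Y-\xi\|^2\ge\bar{\mathcal E}(\nu)-\bar{\mathcal E}(Y)$. By (2.2), this implies (5.1).

*Step 5: the profiles.* Let $t\to\infty$ outside $\mathcal T$, and put $\phi_j=\chi_j\sqrt{m_t}$. By (C.2), $\|\nabla\phi_0\|_2\to0$. Since $0\le1-\sum_{j\ge1}\chi_j\le\chi_0$ and the cutoffs have gradients $O(1/r)$, it follows that
$$\Big\|\nabla\Big(\sqrt{m_t}-\sum_{j\ge1}\phi_j\Big)\Big\|_2\to0 .$$

For fixed $j$, (C.2) also gives $\mathcal E(\phi_j^2)\to e(\theta_j)$. Apply Lemma 2.3(ii) along arbitrary sequences of times. It provides $Q_j^t\in\mathcal G(\theta_j)$ and $x_j(t)$ such that $\phi_j-Q_j^t(\cdot-x_j(t))\to0$. The convergence is in $H^1$ at times when $Q_j^t\neq0$, and in the gradient norm otherwise. In the first case $x_j(t)$ is within a bounded distance of $B_j$ along the extracted subsequences. In the second case we take $x_j(t)=tv_j$. So we may arrange that $x_j(t)/t\to v_j$.

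Let $J(t)\le J_0(t)$ tend to the number of atoms so slowly that the sum of these errors over $j\le J(t)$ tends to zero. The remaining $\phi_j$ have disjoint supports, and
$$\frac12\sum_{j>J}\|\nabla\phi_j\|_2^2\le\sum_{j>J}\big[\mathcal E(\rho_j)-e(|\rho_j|)\big]+\frac{K_0}2\sum_{j>J}|\rho_j|^2\to0 .$$
This proves (ii). ∎

### C.3 PROOF OF THEOREM 5.3

In this proof, constants may depend on $\mu$ and $\nu$. We start the ray at time $-1$.

*Step 1: approximation.* Let $m^k$ be minimizing on $[-1,k+1]$ from $\mu$ to $(k_\#\nu)*\gamma$. Lemma 3.3(iii), applied to a geodesic, bounds the infimum by $Ck$. It is attained, by narrow compactness and lower semicontinuity. The energies satisfy $h_k\le C$, and $\nu_k^k:=(1/k)_\#m_k^k\to\nu$ in $W_2$.

Lemma 3.3(ii) bounds $A_{0,t}(m^k)$ uniformly in $k$, for each fixed $t\ge1$. It also gives $t_k\in[0,1]$ with $I(m^k_{t_k})\le C$. Apply Lemma 3.3(iii) on $[-1,t_k]$ with $\epsilon=1/8$:
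$$\int_{-1}^{t_k}|(m^k)'|^2-(1+t_k)h_k=A_{-1,t_k}(m^k)\le\frac23\int_{-1}^{t_k}|(m^k)'|^2+C .$$
So the actions are bounded on every compact interval, and $M_2(m_0^k)\le C$. Along a subsequence, $m_t^k\to m_t$ narrowly for every $t$.

*Step 2: the limit is minimizing.* By Fatou's lemma, $\liminf_kI(m_t^k)<\infty$ for a.e. $t\ge0$. Fix such a $t$, and a subsequence along which $I(m_t^k)$ is bounded. Lifts $X^k$ of $m^k$ on $[-1,t]$ have tight laws on path space. By Skorokhod's theorem, we may assume $X^k\to X$ uniformly, a.s. Then $D^k=X^k-X$ tends to zero weakly in $H^1(-1,t;\mathcal H)$. Also $\|D^k_{-1}\|\to0$, because all the initial values have law $\mu$.

Let $\tilde m$ be a curve of finite action from $\mu$ to $m_t$. By gluing, choose a lift $\tilde X$ with $\tilde X_t=X_t$. The path
$$Z_s^k=\tilde X_s+D_s^k-\frac{t-s}{t+1}D_{-1}^k$$
joins $\mu$ to $m_t^k$ and converges a.s. to $\tilde X$. Weak convergence of $D^k$ gives
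$$\int\big(\|\dot Z^k\|^2-\|\dot X^k\|^2\big)\to\int\big(\|\dot{\tilde X}\|^2-\|\dot X\|^2\big)\le\int\big(|\tilde m'|^2-|m'|^2\big).$$
Since $m^k$ is minimizing, Lemma 3.3(iii) yields
$$\int\mathcal E(m^k)\le\frac12\int\big(\|\dot Z^k\|^2-\|\dot X^k\|^2\big)+\int\mathcal E(\mathcal L_{Z^k}*\gamma_{\epsilon^2})+C\epsilon,$$
with $C$ independent of $k$ and $\epsilon$.

The map $\rho\mapsto I(\rho*\gamma_{\epsilon^2})$ is bounded and narrowly continuous. Indeed, its integrand converges pointwise and is dominated by $4\rho*|\nabla\sqrt{\gamma_{\epsilon^2}}|^2$, which converges in $L^1$. Let $k\to\infty$ and then $\epsilon\to0$. We obtain $A_{-1,t}(m)\le A_{-1,t}(\tilde m)$. So $m$ is the flow of a ray, and Appendix C.2 provides its limit $\nu'=\lim\nu_t$.

*Step 3: two comparisons of $\nu'$ with $\nu$.* Write $\nu_t^k=(1/t)_\#m_t^k$. In (5.3) for $m^k$, take $T=k$. Letting $k\to\infty$ and then $t\to\infty$ gives $\int\varphi\,d\nu'\le\int\varphi\,d\nu$ for all $\varphi\in\Phi$. By approximation, $\nu'\le\nu$ in convex order. Strassen's theorem [24] gives $Y\sim\nu'$ and $\xi\sim\nu$ with $\mathbb E[\xi\mid Y]=Y$.

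Next use (5.3) with $\varphi=\frac12|x|^2-\varphi_R\in\Phi$. Letting $k\to\infty$ and then $R\to\infty$, we get $\limsup_kM_2(\nu_t^k)\le M_2(\nu_t)+Ct^{-q/2}$. Together with narrow convergence, this gives
$$\limsup_kW_2^2(\nu_t^k,\nu_t)\le Ct^{-q/2}.$$

By Lemma 3.3(i), for $1\le t\le k$,
$$h_k=\frac1tA_{0,t}(m^k)-\frac2t\int_0^t\mathcal E(m^k)=\frac1k\int_0^k|(m^k)'|^2-\frac1kA_{0,k}(m^k).$$
In the first expression use (5.2), and let $k\to\infty$ and then $t\to\infty$. Lower semicontinuity of $\mathcal E$, uniform continuity of $S$, and (C.3) give
$$\limsup h_k\le S(\nu')-2\bar{\mathcal E}(\nu')=\tfrac12M_2(\nu')-\bar{\mathcal E}(\nu').$$
The second expression and (5.2) give
$$\liminf h_k\ge M_2(\nu)-S(\nu)\ge\tfrac12M_2(\nu)-\bar{\mathcal E}(\nu).$$
Since $M_2(\nu)-M_2(\nu')=\|\xi-Y\|^2$, we conclude that
$$\tfrac12\|\xi-Y\|^2+\bar{\mathcal E}(Y)-\bar{\mathcal E}(\xi)\le0 .\tag{C.4}$$

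*Step 4: strict stability.* With $\ell$ as in Lemma 2.1, define for $y\in\mathbb R^n$ and Borel $0\le\psi\le1$
$$\Theta(y,\psi)=e\Big(\int\psi\,d\nu\Big)+\int\psi(v)\Big[\frac12|v-y|^2-\ell(\nu\{v\})\Big]d\nu(v).$$
Strict stability gives $\Theta(y,1_B)\ge0$, with equality only if $1_B\nu$ is concentrated at $y$. Concavity of $e$ gives $\Theta(y,\psi)\ge\int_0^1\Theta(y,1_{\{\psi>s\}})ds$. So the same statement holds for every $\psi$.

Let $\mathcal A$ be the set of atoms of $\nu'$, and put $\psi_y(v)=\mathbb P(Y=y\mid\xi=v)$. The left side of (C.4) equals
$$\sum_{y\in\mathcal A}\Theta(y,\psi_y)+\mathbb E\Big[\Big(\frac12|\xi-Y|^2-\ell(\nu\{\xi\})\Big)1_{\{Y\notin\mathcal A\}}\Big].$$
Every term is nonnegative, so every term vanishes. Hence $Y=\xi$ a.s., and $\nu'=\nu$. ∎

## D PROOF FROM SECTION 6

For two paths on $[0,1]$ starting from $az$ and $-az$, put
$$\Gamma(\omega_1,\omega_2)=\int_0^1\Big(\frac14|\dot\omega_1|^2+\frac14|\dot\omega_2|^2+2e(1/2)-b\,1_{\{\omega_1=\omega_2\}}\Big)ds .$$
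This is the action $\bar A$ of two atoms of mass $1/2$ following the two paths.

If the paths never meet, the best choice is to stay at rest. If they first meet at time $s$, the best choice is to go straight to the origin and remain there. Relative to rest, this costs $a^2/(2s)-b(1-s)$. For $a\le2a_*$ the minimum over $s$ is $a\sqrt{2b}-b$. Hence the minimal value $g(a)$ of $\Gamma$ is continuous. The minimizers end at $(0,0)$ if $a<a_*$, at $(az,-az)$ if $a>a_*$, and at one of these two points if $a=a_*$.

Let $Y$ be any path with $Y_0\sim\mu_a$. Let $\omega_1,\omega_2$ be independent, with the conditional laws of $Y$ given $Y_0=az$ and $Y_0=-az$. Concavity of $e$ gives
$$e(\mathbb P(Y_s=y))\ge\mathbb E\,e\big(\tfrac121_{\{\omega_1(s)=y\}}+\tfrac121_{\{\omega_2(s)=y\}}\big).$$
Summing over the atoms $y$, and using $e\le0$, we get $\bar A(Y)\ge\mathbb E\,\Gamma(\omega_1,\omega_2)$. In particular $\bar V_1(\mu_a)=g(a)$.

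Now let $T_k\to\infty$ and $a_k\to a$ in $[a_*/2,2a_*]$. Let $m^k$ be optimal on $[0,T_k]$ from $\mu_{T_ka_k}$. By Theorem 4.3 and scaling, there are paths $Y^k$ from $\mu_{a_k}$ to $(1/T_k)_\#m^k_{T_k}$ with $\bar A(Y^k)\to g(a)$.

The laws of the associated pairs $(\omega_1,\omega_2)$ are tight, and $\Gamma$ is lower semicontinuous for uniform convergence. So every limit law is a product measure carried by minimizers of $\Gamma$. A product measure carried by the two points $(0,0)$ and $(az,-az)$ is a Dirac mass. Therefore every limit of $(1/T_k)_\#m^k_{T_k}$ is $\delta_0$ or $\mu_a$. It is $\delta_0$ if $a<a_*$, and $\mu_a$ if $a>a_*$.

It follows that, for large $T$ and all optimal pairs with $a\in[a_*/2,2a_*]$, the quantity
$$\int\min\{|x|/T,\,a_*/2\}\,dm_T(x)$$
is within $a_*/8$ of either $0$ or $a_*/2$. The first case occurs at $a=a_*/2$, and the second at $a=2a_*$. So this quantity cannot depend continuously on $a$. This proves Theorem 6.1. ∎
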